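\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sug}{\textsc{StrongUniqueGames}}
\newcommand{\ug}{\textsc{UniqueGames}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Vg}{V_{\rm good}}
\newcommand{\Vb}{V_{\rm bad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\grank}[1]{\mathrm{rank}_{\geq 1-#1}}

\title{Unique Games with Outliers via Spectral Trimming}
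\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \sug, one deletes as few vertices as possible from a unique game so that
all remaining constraints can be satisfied. Ghoshal and Louis (APPROX'22) showed
that if a $(1-\delta)$-fraction of the vertices induces a satisfiable game on a regular
graph of low threshold rank, then deleting a $\delta^{1/12}$-fraction suffices and can be
done in time $n^{\poly(k/\delta)}$, where $k$ is the alphabet size and $\delta$ is small.
Their proof combines a recursive expander decomposition with the Sum-of-Squares hierarchy.

We give a two-page proof that needs only the spectral theorem and Markov's inequality.
The algorithm applies the random trimming rule of Mohanty, Raghavendra and Wu (STOC'24)
to the label-extended graph, and then searches the remaining top eigenspace as in Kolla's
algorithm. The key step is an inequality that charges the damage done to the
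planted labeling to the edges leaving it. Under the same hypotheses, the deleted
fraction improves to $O(\delta^{0.97})$ and the running time to
$2^{\poly(k/\delta)}\poly(n)$.
\end{abstract}

\section{Introduction}

A unique game $\cG(V,E,[k],\{\pi_e\}_{e\in E})$ is given by a graph $G=(V,E)$ on $n$
vertices and, for each edge $\{i,j\}$, mutually inverse permutations
$\pi_{i\to j},\pi_{j\to i}$ of $[k]$. A partial labeling $\sigma:S\to[k]$ is
\emph{consistent} if $\pi_{i\to j}(\sigma(i))=\sigma(j)$ for every edge $\{i,j\}$ inside
$S$. The usual \ug\ objective labels all vertices and tolerates a few violated edges.
This paper concerns the version in which no edge may be violated, but a few
\emph{outlier} vertices may be left unlabeled.

\begin{problem}[\sug]
Given a unique game, find a consistent partial labeling whose domain is as large as possible.
\end{problem}

With $k=2$ and inequality constraints this is \textsc{OddCycleTransversal}.
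Ghoshal and Louis~\cite{GL22} studied the problem under a spectral assumption.

\begin{definition}[Threshold rank]
For a $d$-regular graph $G$ with $d\ge1$, let $\grank{\lambda}(G)$ be the number of
eigenvalues of its adjacency matrix, counted with multiplicity, that are at least $(1-\lambda)d$.
\end{definition}

The difficulty of their setting is that only the subgraph induced by an unknown
satisfiable set is assumed to have low threshold rank. The outliers may have any degree,
may be adjacent to every other vertex, and may create linearly many large eigenvalues.

\subsection{Our Results}

We give a short proof of the main theorem of~\cite{GL22}, with better bounds.
The hypothesis is theirs.

\begin{definition}[$\lambda^*$-good]
A set $V^*\subseteq V$ is \emph{$\lambda^*$-good} if $G[V^*]$ is regular and
$\grank{\lambda^*}(G[V^*])\le(1/\lambda^*)^{10}$.
\end{definition}

\begin{theorem}\label{thm:main}
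Let $\delta,\lambda^*\in(0,1)$ satisfy $\delta\le(\lambda^*)^{100}$. Suppose that $\cG$ has a
consistent partial labeling whose domain $\Vg$ is $\lambda^*$-good and has size at least
$(1-\delta)n$. There is a randomized algorithm that, given $\cG$ and $\delta$, runs in time
$2^{\poly(k/\delta)}\poly(n)\le n^{\poly(k/\delta)}$ and returns a consistent partial labeling
$\sigma:\widetilde V\to[k]$ such that, with probability at least $1-2^{-n}$,
\[
|\widetilde V|\ \ge\ (1-350\,\delta^{0.97})\,n .
\]
In particular, $|\widetilde V|\ge(1-\delta^{1/12})n$ when $\delta\le10^{-3}$.
\end{theorem}

\begin{remark}[On the range of $\delta$]\label{rem:range}
The statement in~\cite{GL22} has the bound $(1-\delta^{1/12})n$ and mentions no upper limit
on $\delta$. The proof there concludes with $(1-O(\delta^{1/12}))n$, and its
decomposition step may discard $64\delta^{1/10}n$ vertices, so it concerns small $\delta$.
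Theorem~\ref{thm:main} gives the $O(\delta^{1/12})$ bound for every $\delta$, and the
constant-free bound for $\delta\le10^{-3}$. We do not claim the constant-free bound for
larger $\delta$. Some limit is necessary: Appendix~\ref{app:range} shows that this bound cannot
hold for all $\delta\in(0,1)$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$.
\end{remark}

Theorem~\ref{thm:main} is a special case of the next statement, which recovers the planted
labeling itself. Its error bound depends on neither the alphabet size nor the threshold rank.

\begin{theorem}[List recovery]\label{thm:list}
Let $\delta,\lambda\in(0,1)$, $K\ge1$ and $R=\lceil 2kK/\delta\rceil$. Suppose that
$\sigma^*:\Vg\to[k]$ is consistent, $|\Vg|\ge(1-\delta)n$, and $G[\Vg]$ is regular with
$\grank{\lambda}(G[\Vg])\le K$. There is a randomized algorithm that, given $\cG,\delta,\lambda,K$,
lists consistent partial labelings in time $(2R+1)^R\,\poly(kn)$. With probability at
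least $1/2$, one of them agrees with $\sigma^*$ on at least $(1-350\,\delta/\lambda^3)n$ vertices.
\end{theorem}

The two applications in~\cite{GL22} inherit the better bounds. For
\textsc{OddCycleTransversal}, apply Theorem~\ref{thm:main} with $k=2$. Balanced vertex
separators are treated in Appendix~\ref{app:sep}.

\subsection{Related Work}

\paragraph{Strong Unique Games.}
Worst-case algorithms and hardness results appear in~\cite{GL21}. The only earlier proof of
the low threshold rank theorem that we know is the one in~\cite{GL22}. It reduces degrees with a
partial vertex cover algorithm. It then splits the graph into expanders by three nested
procedures, which build on~\cite{OR17} and are analyzed with the ordinary and higher-order Cheeger
inequalities. Finally it rounds a Sum-of-Squares relaxation using the variance reduction
lemma of~\cite{BRS11} (see also~\cite{GS11}). We use none of these results.

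\paragraph{Subspace enumeration.}
Searching a net of the top eigenspace of the label-extended graph is due to
Kolla~\cite{Kol11}, following work of Kolla and Tulsiani; see also~\cite{ABS15}. It requires
that eigenspace to have small dimension. In the absence of outliers, Anderson, Hopkins,
Rajaraman and Steurer~\cite{AHRS25} bound this dimension by comparing the label-extended graph with the
constraint graph. We need no such comparison. Buhai, Hua, Steurer and
V\'ari-Kakas~\cite{BHSV25} find independent sets by following subspace enumeration with the removal of
a vertex cover of the violated edges. Our last step is the same, and uses the classical
maximal matching argument.

\paragraph{Robust spectral algorithms.}
Our deletion rule is that of Mohanty, Raghavendra and Wu~\cite{MRW24}, who use it for
stochastic block models. It is related to filtering in robust
statistics~\cite{DKKLMS16} and to the spectral cleaning of~\cite{IS24}. In~\cite{MRW24}, the
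whole input matrix is a sparse corruption of a matrix with few outlying eigenvalues. Here we
control only a principal submatrix, on at most a $1/k$ fraction of the indices. What we add is
the analysis of the rule on that submatrix alone (Lemma~\ref{lem:step}) and its application to
unique games. Pruning high degrees to cope with corrupted vertices appears
in~\cite{GL22,DdHS23}. We do it with a greedy maximal subgraph of bounded degree.

\section{Overview and Techniques}

In the label-extended graph, the planted labeling $\sigma^*$ is a set $T$ of nodes that
induces a copy of the $d$-regular graph $G[\Vg]$. Without outliers, $\one_T$ would be an
eigenvector with eigenvalue $d$. We want a subspace of small dimension that nearly contains $\one_T$.

\paragraph{Reducing the degree.}
A greedy step caps all degrees at $2d$ and loses at most $2\delta n$ good vertices.
After it, at most $2d\delta n$ edges leave $T$, whatever the value of $k$.

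\paragraph{Trimming the spectrum.}
While the graph has too many eigenvalues near or above $d$, we delete a random node, chosen
according to the squared entries of the corresponding eigenvectors. Deletions outside $T$ cost
nothing. The graph on $T$ has only $K$ large eigenvalues of its own, so any further mass that
these eigenvectors put on $T$ must be supplied through edges leaving $T$. Hence the probability of
deleting a node of $T$ is controlled by the probability of deleting an endpoint of such an edge.
No endpoint is deleted twice, and so most of $T$ survives.

\paragraph{Rounding.}
The surviving part of $\one_T$ is an approximate eigenvector, so a search of the final eigenspace
finds a set close to $T$. Discarding conflicting pairs from this set makes it consistent.

\section{Preliminaries}

Graphs are simple and unweighted (for weights, see Remark~\ref{rem:weights}). As is customary, we
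treat eigendecomposition and sampling with real probabilities as exact polynomial-time operations.
Sections~\ref{sec:trim} and~\ref{sec:round} use the notation of Theorem~\ref{thm:list}. We
write $d$ for the degree of $G[\Vg]$ and $\Vb=V\setminus\Vg$, so that $|\Vb|\le\delta n$.

The \emph{label-extended graph} $\Gamma$ has node set $V\times[k]$. For each edge
$\{i,j\}\in E$ and label $a$, it joins $(i,a)$ to $(j,\pi_{i\to j}(a))$. Thus $(i,a)$ has exactly
one neighbor for each edge of $G$ at $i$. Put
\[
T=\{(i,\sigma^*(i)) : i\in\Vg\}.
\]
Since $\sigma^*$ is consistent, $\Gamma[T]$ is a copy of $G[\Vg]$.

For a set $U$ of nodes, $A_U$ is the \emph{unnormalized} adjacency matrix of $\Gamma[U]$. We
regard $\R^U$ as a subspace of $\R^{V\times[k]}$ by padding with zeros. Norms and distances are
Euclidean. The \emph{top eigenspace} $\cE_U\subseteq\R^U$ is the span of the eigenvectors of
$A_U$ with eigenvalue at least $(1-\lambda/2)d$.

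\section{Trimming the Label-Extended Graph}\label{sec:trim}

This section proves the following theorem.

\begin{theorem}[Subspace recovery]\label{thm:subspace}
Given $d$, Algorithm~1 runs in time $\poly(kn)$ and returns a subspace $\cE$ of dimension at
most $R$. With probability at least $1/2$, we have
$\dist(\one_T,\cE)^2\le 86\,\delta n/\lambda^3$.
\end{theorem}

\begin{mdframed}[nobreak=true]
\textbf{Algorithm 1: Trim}
\begin{enumerate}
\item Greedily choose an inclusion-maximal set of edges $H\subseteq E$ in which every vertex has
degree at most $2d$. Let $W$ be the set of vertices of $H$-degree less than $2d$.
Set $U_0=W\times[k]$ and $U\gets U_0$.
\item While $r:=\dim\cE_U$ exceeds $R$, take an orthonormal basis $f_1,\dots,f_r$ of $\cE_U$
consisting of eigenvectors of $A_U$, and delete from $U$ one node $u$, drawn with probability
\[
p(u)=\frac1r\sum_{s=1}^r f_s(u)^2 .
\]
\item Return $\cE=\cE_U$.
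\end{enumerate}
\end{mdframed}

\subsection{Reducing the Degree}

Let $F$ be the set of edges of $\Gamma[U_0]$ with exactly one endpoint in $T$.

\begin{lemma}\label{lem:degree}
The graph $\Gamma[U_0]$ has maximum degree at most $2d$. Moreover, $|T\setminus U_0|\le2\delta n$ and
$|F|\le2d\delta n$.
\end{lemma}

\begin{proof}
By maximality, $H$ contains every edge of $G[W]$, which gives the degree bound. At most
$2d\delta n$ edges of $H$ meet $\Vb$. A vertex of $\Vg\setminus W$ has $H$-degree $2d$ and only
$d$ neighbors in $\Vg$, so it sends at least $d$ edges of $H$ to $\Vb$. Hence
$|T\setminus U_0|=|\Vg\setminus W|\le2\delta n$. Finally, the edges of $F$ correspond one-to-one to
the edges of $G[W]$ between $\Vg$ and $\Vb$, and these all lie in $H$.
\end{proof}

\subsection{Charging Deletions to the Boundary}

\begin{lemma}\label{lem:step}
In every iteration of Step 2, with $p=0$ outside the current set $U$,
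\[
\sum_{u\in T}p(u)\ \le\ \frac{2K}{R}+\frac1{\lambda d}\sum_{\{u,v\}\in F}\big(p(u)+p(v)\big).
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $A_T$ with
eigenvalue at least $(1-\lambda)d$. Its rank is at most $K$. No eigenvalue of $A_T$ exceeds $d$, so
\begin{equation}\label{eq:rank}
\langle g,A_Tg\rangle\le(1-\lambda)d\,\|g\|^2+\lambda d\,\|\Pi g\|^2
\qquad\text{for all } g\in\R^T .
\end{equation}
Let $f$ be one of $f_1,\dots,f_r$, and let $g$ be its restriction to $T$. Then $\Pi g=\Pi f$ and
$\langle g,f\rangle=\|g\|^2$. Taking the inner product of the eigenvalue equation for $f$ with $g$ gives
\[
(1-\lambda/2)d\,\|g\|^2\ \le\ \langle g,A_Uf\rangle
\ =\ \langle g,A_Tg\rangle+\sum_{\{u,v\}\in F}f(u)f(v),
\]
where the equality holds because $f$ vanishes outside $U\subseteq U_0$. Apply \eqref{eq:rank} and
$2f(u)f(v)\le f(u)^2+f(v)^2$, and rearrange:
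\[
\sum_{u\in T}f(u)^2=\|g\|^2\ \le\ 2\|\Pi f\|^2+\frac1{\lambda d}\sum_{\{u,v\}\in F}\big(f(u)^2+f(v)^2\big).
\]
Now average over $f=f_1,\dots,f_r$. These vectors are orthonormal, so
$\sum_s\|\Pi f_s\|^2\le\operatorname{tr}\Pi\le K$. Since $r>R$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:subspace}}

Step 2 makes at most $kn$ iterations and stops with $\dim\cE_U\le R$. From now on $U$ denotes the
final set, and $m=|T\setminus U|$.

\textbf{Most of $T$ survives.} For $t\le kn$, let $p_t$ be the distribution used in iteration $t$,
with $p_t=0$ if the loop has already stopped. For every node $u$,
\[
\Ex\sum_t p_t(u)=\Pr[u\text{ is deleted in Step 2}]\le1 .
\]
Summing Lemma~\ref{lem:step} over $t$ and using Lemma~\ref{lem:degree}, we get
\[
\Ex[m]\ \le\ |T\setminus U_0|+kn\cdot\frac{2K}{R}+\frac{2|F|}{\lambda d}
\ \le\ 2\delta n+\delta n+\frac{4\delta n}{\lambda}\ \le\ \frac{7\delta n}{\lambda}.
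\]
By Markov's inequality, $m\le14\delta n/\lambda$ with probability at least $1/2$. Assume that this holds.

\textbf{The survivors form an approximate eigenvector.} Let $x=\one_{T\cap U}$ and
$z=A_Ux-dx\in\R^U$.
\begin{itemize}
\item If $u\in T\cap U$, then $-z(u)$ counts the neighbors of $u$ in $T\setminus U$, because
$\Gamma[T]$ is $d$-regular. These counts are at most $d$ and sum to at most $dm$.
\item If $u\in U\setminus T$, then $z(u)$ counts the neighbors of $u$ in $T\cap U$. These counts are
at most $2d$ and sum to at most $|F|\le2d\delta n$.
\end{itemize}
Therefore $\|z\|^2\le d^2(m+4\delta n)$. On the orthogonal complement of $\cE_U$ in $\R^U$, all
eigenvalues of $A_U-dI$ are below $-\lambda d/2$, so $\|z\|\ge(\lambda d/2)\,\dist(x,\cE_U)$.
As $\one_T-x$ is orthogonal to $\R^U$, we conclude that
\[
\dist(\one_T,\cE_U)^2=m+\dist(x,\cE_U)^2\ \le\ m+\frac{4(m+4\delta n)}{\lambda^2}
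\ \le\ \frac{86\,\delta n}{\lambda^3}. \tag*{$\square$}
\]

\section{Strong Unique Games via Subspace Enumeration}\label{sec:round}

Say that two distinct nodes $(i,a)$ and $(j,b)$ \emph{conflict} if $i=j$, or if $\{i,j\}\in E$ and
$\pi_{i\to j}(a)\ne b$. A set of nodes with no conflicts is the same thing as a consistent partial
labeling. In particular, $T$ has no conflicts.

\begin{mdframed}[nobreak=true]
\textbf{Algorithm 2: Enumerate and Round}

For each guess $d\in\{1,\dots,n-1\}$:
\begin{enumerate}
\item Run Algorithm 1, and let $f_1,\dots,f_r$ be an orthonormal basis of its output $\cE$.
\item For each $y=\sum_s c_sf_s$ in which every $c_s$ is an integer multiple of $\sqrt{\delta n/R}$ with
$|c_s|\le\sqrt n$:
\begin{enumerate}
\item let $Y=\{u: y(u)\ge1/2\}$;
\item starting from $Y$, repeatedly remove both nodes of a conflicting pair until none is left,
and add the resulting set $Y'$ to the list.
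\end{enumerate}
\end{enumerate}
\end{mdframed}

\subsection{Proof of Theorem~\ref{thm:list}}

Every listed set is a consistent partial labeling. For each guess, right or wrong, we have $r\le R$,
so the number of vectors $y$ is at most $(2\sqrt{R/\delta}+1)^R\le(2R+1)^R$. This gives the running time.

Consider the correct guess, and suppose that the event in Theorem~\ref{thm:subspace} occurs. The
coefficients of the projection of $\one_T$ onto $\cE$ are at most $\|\one_T\|\le\sqrt n$ in absolute
value. Rounding them toward zero gives one of the enumerated vectors $y$, and by Pythagoras,
\[
\|y-\one_T\|^2\ \le\ \dist(\one_T,\cE)^2+r\cdot\frac{\delta n}{R}\ \le\ \frac{87\,\delta n}{\lambda^3}.
\]
Each node of $Y\triangle T$ contributes at least $1/4$ to the left side, so
$|Y\triangle T|\le348\,\delta n/\lambda^3$. Every removed pair contains a node of $Y\setminus T$, and hence
at most one node of $T$. Thus
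\[
|Y'\cap T|\ \ge\ |Y\cap T|-|Y\setminus T|\ =\ |T|-|Y\triangle T|\ \ge\ (1-350\,\delta/\lambda^3)\,n .
\tag*{$\square$}
\]

\subsection{Proof of Theorem~\ref{thm:main}}

Take $\lambda=\delta^{1/100}\le\lambda^*$ and $K=\delta^{-1/10}$. Then
\[
\grank{\lambda}(G[\Vg])\le\grank{\lambda^*}(G[\Vg])\le(1/\lambda^*)^{10}\le K ,
\]
so Theorem~\ref{thm:list} applies, with $R=O(k/\delta^{1.1})$ and $\delta/\lambda^3=\delta^{0.97}$. Run
Algorithm 2 independently $n$ times and return the largest labeling listed. Finally, if
$\delta\le10^{-3}$, then $350\,\delta^{0.97-1/12}\le350\cdot10^{-2.66}<1$. \hfill$\square$

\begin{remark}[On edge weights]\label{rem:weights}
If regularity and threshold rank refer to edge weights, count edges by weight throughout. In Step 1
of Algorithm 1, put into $H$ as much of each edge's weight as the caps at its endpoints allow. In place of
$d$, guess $d'\in[d,(1+\lambda/8)d]$ from a geometric progression. The eigenvalue cutoff
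$(1-\lambda/2)d'$ then lies between $(1-\lambda/2)d$ and $(1-3\lambda/8)d$, and only the absolute
constants in the proof change.
\end{remark}

\begin{thebibliography}{DKKLMS16}

\bibitem[ABS15]{ABS15}
S.~Arora, B.~Barak and D.~Steurer.
Subexponential algorithms for unique games and related problems.
\emph{J. ACM} 62(5), 2015.

\bibitem[AHRS25]{AHRS25}
P.~Anderson, S.~B. Hopkins, A.~Rajaraman and D.~Steurer.
Faster MAX-CUT on bounded threshold rank graphs. arXiv:2511.11499, 2025.

\bibitem[BHSV25]{BHSV25}
R.-D. Buhai, Y.~Hua, D.~Steurer and A.~V\'ari-Kakas.
Finding colorings in one-sided expanders. arXiv:2508.02825, 2025.

\bibitem[BRS11]{BRS11}
B.~Barak, P.~Raghavendra and D.~Steurer.
Rounding semidefinite programming hierarchies via global correlation. \emph{FOCS}, 2011.

\bibitem[DdHS23]{DdHS23}
J.~Ding, T.~d'Orsi, Y.~Hua and D.~Steurer.
Reaching Kesten-Stigum threshold in the stochastic block model under node corruptions.
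arXiv:2305.10227, 2023.

\bibitem[DKKLMS16]{DKKLMS16}
I.~Diakonikolas, G.~Kamath, D.~Kane, J.~Li, A.~Moitra and A.~Stewart.
Robust estimators in high dimensions without the computational intractability. \emph{FOCS}, 2016.

\bibitem[GL21]{GL21}
S.~Ghoshal and A.~Louis.
Approximation algorithms and hardness for strong unique games. \emph{SODA}, 2021. arXiv:2005.08918.

\bibitem[GL22]{GL22}
S.~Ghoshal and A.~Louis.
Approximating CSPs with outliers. \emph{APPROX/RANDOM}, LIPIcs 245, 43:1--43:16, 2022.
Full version: arXiv:2205.11328.

\bibitem[GS11]{GS11}
V.~Guruswami and A.~K. Sinop.
Lasserre hierarchy, higher eigenvalues, and approximation schemes for graph partitioning and
quadratic integer programming with PSD objectives. \emph{FOCS}, 2011.

\bibitem[IS24]{IS24}
M.~Ivkov and T.~Schramm.
Fast, robust approximate message passing. arXiv:2411.02764, 2024.

\bibitem[Kol11]{Kol11}
A.~Kolla.
Spectral algorithms for unique games. \emph{Computational Complexity} 20, 2011. arXiv:1102.2300.

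\bibitem[MRW24]{MRW24}
S.~Mohanty, P.~Raghavendra and D.~X. Wu.
Robust recovery for stochastic block models, simplified and generalized. \emph{STOC}, 2024.
arXiv:2402.13921.

\bibitem[OR17]{OR17}
S.~Oveis Gharan and A.~Rezaei.
Approximation algorithms for finding maximum induced expanders. \emph{SODA}, 2017.

\bibitem[Zuc07]{Zuc07}
D.~Zuckerman.
Linear degree extractors and the inapproximability of Max Clique and Chromatic Number.
\emph{Theory of Computing} 3, 2007.

\end{thebibliography}

\appendix

\section{Balanced Vertex Separators}\label{app:sep}

\begin{corollary}
Let $\delta\le(\lambda^*)^{100}$ and $\epsilon=350\,\delta^{0.97}$. Suppose that $G$ has a $\lambda^*$-good set
$\Vg=A\uplus B$ of size at least $(1-\delta)n$ with no edge between $A$ and $B$, and let
$\gamma=\min(|A|,|B|)/n$. Given $\delta$ and $\gamma$, one can find in time $2^{\poly(1/\delta)}\poly(n)$,
with probability at least $1/2$, disjoint sets $A',B'$ with no edge between them such that
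$|A'\cup B'|\ge(1-\epsilon)n$ and $\big|\min(|A'|,|B'|)-\gamma n\big|\le\epsilon n$.
\end{corollary}

\begin{proof}
Put an equality constraint over two labels on every edge, and let $\sigma^*$ have label classes $A$
and $B$. Apply Theorem~\ref{thm:list} with $\lambda=\delta^{1/100}$ and $K=\delta^{-1/10}$. No edge joins
the two classes $A',B'$ of a listed labeling. If the labeling agrees with $\sigma^*$ on $(1-\epsilon)n$
vertices, then $|A'\triangle A|,|B'\triangle B|\le\epsilon n$ and both size conditions hold. Return any
listed labeling that meets them.
\end{proof}

\section{Hardness for $\delta$ Close to $1$}\label{app:range}

The following justifies Remark~\ref{rem:range}. It is not used in the proofs above.

\begin{observation}
Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no randomized algorithm running in time $n^{\poly(k/\delta)}$
labels $(1-\delta^{1/12})n$ vertices consistently, with constant probability, for every
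$\delta\in(0,1)$ and every instance satisfying the hypothesis of Theorem~\ref{thm:main}.
\end{observation}

\begin{proof}
Given a graph $J$ on $n$ vertices, build a game with $k=2$ on the complete graph. Use inequality
constraints on the edges of $J$ and equality constraints on all other pairs. Suppose that $J$ has an
independent set of size $s$, where $2\le s\le n/2$, and put $\delta=1-s/n\ge1/2$. The constant labeling
of this set is consistent. The set induces a clique in the constraint graph, and a clique has only
one nonnegative eigenvalue, so the set is $\lambda^*$-good for every $\lambda^*\in(0,1)$.

In polynomial time, the algorithm would therefore label at least
$(1-\delta^{1/12})n\ge(1-\delta)n/12=s/12$ vertices consistently. Each label class is independent in
$J$, so we obtain an independent set of size at least $s/24$. Trying all $s$ approximates the maximum
independent set within a constant factor. This is $\mathsf{NP}$-hard, even for the factor
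$n^{1-\eta}$ with any fixed $\eta>0$~\cite{Zuc07}.
\end{proof}

\end{document}
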